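\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\Ha}{\mathbb H}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Common fixed points and periodic orbits]{Common boundary fixed points and periodic boundary orbits of holomorphic semigroups}
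\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\phi_t)$ be a continuous semigroup of holomorphic self-maps of a bounded strongly pseudoconvex domain, or of a bounded convex domain of finite type. We prove that a boundary regular fixed point of one map $\phi_{t_0}$, isolated or not, either is fixed by the whole semigroup or moves periodically along a Jordan curve of such points. In smooth strongly pseudoconvex domains a repelling periodic orbit is Lipschitz and complex tangential. Conversely, in smooth strongly convex domains every smooth complex tangential Jordan curve is such an orbit. We also show that these orbits need not be differentiable, and that an isolated irregular fixed point need not be a common fixed point.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\C^N$ be a bounded domain. By a {\sl semigroup} on $D$ we mean a family $(\phi_t)_{t\ge0}$ of holomorphic self-maps of $D$, continuous in $t$ for the topology of locally uniform convergence, with $\phi_0={\sf id}$ and $\phi_{t+s}=\phi_t\circ\phi_s$. It is the flow of a holomorphic vector field $G$, its {\sl generator}.

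A point $p\in\de D$ is a {\sl boundary fixed point} of a self-map $f$ if $f$ has $K$-limit $p$ at $p$. It is a {\sl boundary regular fixed point}, or BRFP, if moreover the dilation coefficient $\al_p(f)$ is finite, and it is then {\sl repelling} if $\al_p(f)>1$. The definitions are recalled in Section \ref{Sbrfp}. We study when a boundary fixed point of a single map $\phi_{t_0}$, $t_0>0$, is fixed by all the $\phi_t$.

In the unit disc $\D$ this is always so, for regular and irregular points alike, unless the semigroup consists of elliptic automorphisms \cite{CDP,CDP2}. In several variables, Abate and Bracci \cite[Theorem 1.1]{AB} obtained the same conclusion when $D$ is strongly convex with smooth boundary and $p$ is a BRFP of $\phi_{t_0}$ which is isolated among the BRFP's with dilation coefficient at most $\al_p(\phi_{t_0})$. They observed that rotations give non-isolated counterexamples with coefficient $1$. Their work leaves open the cases of non-isolated repelling points, which exist by an example of Ostapyuk \cite{O}, and of irregular points. Their proof uses backward iteration sequences. These have since been constructed without any isolation hypothesis \cite{AG,AAG,AFGK}, but we are not aware of a later improvement of the theorem on semigroups.

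Our main result needs neither isolation nor strong convexity. Throughout, smooth means $C^\infty$.

\begin{theorem}\label{main}
Let $D\subset\C^N$ be a bounded domain which is either strongly pseudoconvex with $C^2$ boundary, or convex with smooth boundary of finite type. Let $(\phi_t)$ be a semigroup on $D$, and let $p$ be a BRFP of $\phi_{t_0}$, $t_0>0$, with dilation coefficient $\lambda$. Then $p$ is a regular contact point of every $\phi_t$ and, setting $\gamma(t)=\phi_t(p)$, exactly one of the following holds:
\begin{itemize}
\item[(a)] $p$ is a BRFP of $\phi_t$ for all $t\ge0$;
\item[(b)] $\gamma$ has a least period $T$, with $t_0/T\in\Z$, and maps $\R/T\Z$ homeomorphically onto a Jordan curve made of BRFP's of $\phi_{t_0}$ with dilation coefficient $\lambda$.
\end{itemize}
Suppose that {\rm(b)} holds, that $N\ge2$, and that $D$ is strongly pseudoconvex with smooth boundary. Then $\gamma$ is rectifiable and $\lambda\ge1$. Moreover:
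\begin{enumerate}
\item if $\lambda>1$, then $\gamma\colon\R/T\Z\to\de D$ is bi-Lipschitz for the Carnot--Carath\'eodory distance; in particular it is Lipschitz, and $\gamma'(t)\in T^\C_{\gamma(t)}\de D$ for almost every $t$;
\item if $\lambda=1$, then all the orbits in $D$ are relatively compact. If $D$ is strongly convex, the semigroup has a common fixed point $o\in D$, it maps the complex geodesic from $o$ to $p$ onto the one from $o$ to $\gamma(t)$, and $\gamma$ is smooth.
\end{enumerate}
\end{theorem}

Thus $p$ is a common BRFP as soon as the set of BRFP's of $\phi_{t_0}$ with coefficient $\lambda$ contains no Jordan curve through $p$. This covers isolated points, but also Cantor sets, arcs and trees. In the smooth strongly pseudoconvex case it is also enough that this set has zero length near $p$.

One would like to rule out (b) when $\lambda>1$. This is impossible: the restriction in (1) is the only one on a smooth curve.

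\begin{theorem}\label{realize}
Let $D\subset\C^N$, $N\ge2$, be a bounded strongly convex domain with smooth boundary. Let $\gamma\colon\R/\Z\to\de D$ be a smooth embedding with $\gamma'\in T^\C\de D$, let $S$ be its image, and let $\tau\in\overline D\setminus S$. For every sufficiently large $\lambda$ there is a semigroup on $D$, smooth on $\overline D$, such that
\begin{enumerate}
\item $\phi_t\to\tau$ locally uniformly in $D$ as $t\to\infty$;
\item $\phi_t(\gamma(s))=\gamma(s+t)$, and every point of $S$ is a BRFP of $\phi_1$ with dilation coefficient $\lambda$;
\item $\phi_t$ maps $\overline D\setminus(S\cup\{\tau\})$ into $D$ for all $t>0$.
\end{enumerate}
\end{theorem}

Such curves pass through every boundary point: in a Darboux chart, lift a figure eight enclosing zero signed area. Hence, for $N\ge2$, the theorem of \cite{AB} fails without isolation in every smooth strongly convex domain, at every boundary point, both for strongly elliptic and for non-elliptic semigroups.

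\begin{example}
Let $R_\theta$ be the real rotation of $\C^2$ by the angle $\theta$, and let $\lambda>1$. Then
\[
\phi_t(z)=\frac{R_{2\pi t}z}{\sqrt{\lambda^t-(\lambda^t-1)(z_1^2+z_2^2)}}
\]
is a semigroup on the ball $\B^2$. It rotates the circle $\de\B^2\cap\R^2$, whose points are BRFP's of $\phi_1$ with coefficient $\lambda$.
\end{example}

The Lipschitz regularity in Theorem \ref{main} cannot be raised to differentiability.

\begin{theorem}\label{rough}
For every $N\ge3$ there are a semigroup on $\B^N$ and a repelling BRFP $p$ of $\phi_1$ such that $t\mapsto\phi_t(p)$ has no right derivative at $t=0$.
\end{theorem}

Finally, the one-dimensional theorem on irregular points has no analogue, even under an isolation hypothesis.

\begin{theorem}\label{irregular}
For every $N\ge2$ there is a semigroup on $\B^N$ such that $\pm e_1$ are the only boundary fixed points of $\phi_1$, the map $\phi_{1/2}$ exchanges them, and $\phi_t$ has no radial limit at $\pm e_1$ whenever $2t\notin\Z$.
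\end{theorem}

By contrast, the elements of a semigroup on $\D$ have angular limits everywhere \cite{CDP,Gu}. We do not determine which Lipschitz, non-smooth curves are periodic orbits, nor whether Theorem \ref{rough} holds for $N=2$.

The proof of Theorem \ref{main}, given in Section \ref{Scommon}, does not use backward iteration. In Section \ref{Scontact} we deduce from Julia's lemma that horofunctions, evaluated at a fixed interior point, have bounded variation along a boundary orbit. In Section \ref{Sgeo} we show that finitely many of these evaluations are local coordinates on $\de D$, and that repelling points can accumulate only in complex tangential directions. The other three theorems are proved in Sections \ref{Sreal}--\ref{Sirr}.

\section{BRFP's and horofunctions}\label{Sbrfp}

Let $k_D$ be the Kobayashi distance, normalized by $k_\D(0,r)=\frac12\log\frac{1+r}{1-r}$. Fix $o\in D$ and put $(x|y)=\frac12[k_D(o,x)+k_D(o,y)-k_D(x,y)]$. For the domains of Theorem \ref{main}, $(D,k_D)$ is proper, geodesic and Gromov hyperbolic, and its Gromov and horofunction compactifications both coincide with $\overline D$; see \cite{BB,Z} and \cite[Theorem 1.2]{AFGG}. Besides properness and the existence of geodesics, we use the following consequences.
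\begin{itemize}
\item[(H1)] If $x_n\to p\in\de D$ and $y_n\to q\in\de D$, then $(x_n|y_n)$ tends to $\infty$ when $p=q$, and is bounded when $p\ne q$.
\item[(H2)] The {\sl horofunction} $b_p(z)=\lim_{w\to p}[k_D(z,w)-k_D(o,w)]$ exists for all $p\in\de D$ and $z\in D$.
\end{itemize}
The function $b_p(z)$ is $1$-Lipschitz in $z$ and jointly continuous, and $b_p(z)\ge-k_D(o,z)$. Since $k_D(o,x)-b_p(x)=2\lim_{w\to p}(x|w)$, (H1) gives
\begin{equation}\label{top}
k_D(o,x_n)-b_p(x_n)\to\infty\quad\Longrightarrow\quad x_n\to p.
\end{equation}

\begin{definition}
A holomorphic map $f\colon D\to D$ has {\sl $K$-limit} $q$ at $p\in\de D$ if $f(z_n)\to q$ whenever $z_n\to p$ with $b_p(z_n)+k_D(o,z_n)$ bounded above. Put $u_f(z)=k_D(o,z)-k_D(o,f(z))$ and
\[
a_p(f)=\tfrac12\log\al_p(f)=\liminf_{z\to p}u_f(z).
\]
The number $\al_p(f)$ is the {\sl dilation coefficient}, and $p$ is a {\sl regular contact point} of $f$ if it is finite.
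\end{definition}

Since $f$ does not increase $k_D$, we have $u_f\ge-k_D(o,f(o))$ and
\begin{equation}\label{gp}
(f(x)|f(y))\ge(x|y)-\tfrac12[u_f(x)+u_f(y)].
\end{equation}
The next lemma is essentially the metric Julia lemma of \cite[Section 6]{AFGG}. We prove it in the form we need.

\begin{lemma}\label{julia}
Let $f,g\colon D\to D$ be holomorphic and let $p\in\de D$.
\begin{enumerate}
\item If $a_p(f)<\infty$, then $f$ has a $K$-limit $f(p)\in\de D$ at $p$, and
\[
b_{f(p)}\circ f\le b_p+a_p(f).
\]
Moreover $f(z_n)\to f(p)$ whenever $z_n\to p$ with $u_f(z_n)$ bounded above.
\item If $b_q\circ f\le b_p+c$ for some $q\in\de D$, then $a_p(f)\le c$ and $f(p)=q$.
\item $p$ is a regular contact point of $g\circ f$ if and only if $p$ is one of $f$ and $f(p)$ is one of $g$. In that case $(g\circ f)(p)=g(f(p))$ and $a_p(g\circ f)=a_p(f)+a_{f(p)}(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{gp} and (H1), the images of all sequences $z_n\to p$ with $u_f(z_n)$ bounded above converge to one and the same boundary point $f(p)$. Choose such a sequence with $u_f(z_n)\to a_p(f)$, and pass to the limit in
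\[
k_D(f(z),f(z_n))-k_D(o,f(z_n))\le k_D(z,z_n)-k_D(o,z_n)+u_f(z_n).
\]
This proves the inequality. It implies $u_f(z)\le k_D(o,z)+b_p(z)+a_p(f)$, so $f(p)$ is the $K$-limit.

(2) A limit of geodesic segments from $o$ to points tending to $p$ is a ray $\sigma$ with $b_p(\sigma(r))=-r$. By \eqref{top}, $\sigma(r)\to p$ and $f(\sigma(r))\to q$. Also $u_f(\sigma(r))\le r+b_q(f(\sigma(r)))\le c$.

(3) We have $u_{g\circ f}=u_f+u_g\circ f$, and both summands are bounded below. Evaluating on a sequence which realizes $a_p(g\circ f)$ gives the ``only if'' part and the inequality $\ge$. The rest follows by composing the inequalities in (1) and applying (2).
\end{proof}

At a BRFP, (1) and (2) give $a_p(f)=\sup(b_p\circ f-b_p)$, which does not depend on $o$.

Now let $D=\{\rho<0\}$ be strongly pseudoconvex, $N\ge2$, and let $d$ be the Carnot--Carath\'eodory distance on $\de D$. We need the following estimates of Balogh and Bonk \cite[Corollary 1.3, Proposition 3.1]{BB}. First, $k_D(o,z)=-\frac12\log|\rho(z)|+O(1)$. Second,
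\begin{equation}\label{box}
d(q,q')\asymp|q-q'|+|\de\rho_q(q'-q)|^{1/2}.
\end{equation}
Third, if $x_n\to q$ and $y_n\to q'\ne q$, then eventually $|(x_n|y_n)+\log d(q,q')|$ is bounded by a constant depending only on $D$ and $o$. Together with \eqref{gp} this shows that for regular contact points $q,q'$ of $f$
\begin{equation}\label{two}
d(f(q),f(q'))\le C\,e^{[a_q(f)+a_{q'}(f)]/2}\,d(q,q'),
\end{equation}
where $C$ does not depend on $f$.

\section{Complex geodesics near a strongly pseudoconvex point}\label{Sgeo}

Let $W=\{\rho<0\}$ be a bounded strongly convex domain with smooth boundary and Kobayashi metric $\kappa_W$. Put $H_q(w)=\de\rho_q(q-w)$. Then
\begin{equation}\label{conv}
\Re H_q(w)\ge c|w-q|^2\qquad(q\in\de W,\ w\in\overline W).
\end{equation}
We recall some facts from Lempert's theory (\cite{Le,Le2}; see also \cite[Sections 1--3]{BPT}).
\begin{itemize}
\item[(L1)] If $\kappa_W(z;v)=1$, there is a unique complex geodesic $\vp$ with $\vp(0)=z$ and $\vp'(0)=v$. It is smooth on $\overline\D$, and it depends smoothly on $(z,v)$ as an element of $C^2(\overline\D)$. For fixed $z$, the map $v\mapsto\vp(1)$ is a diffeomorphism onto $\de W$.
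\item[(L2)] Each complex geodesic $\vp$ has a {\sl dual map} $\widetilde\vp$, holomorphic in $\D$ and smooth on $\overline\D$. It satisfies $\widetilde\vp\cdot\vp'\equiv1$, and $\widetilde\vp(\zeta)=\zeta\mu(\zeta)\,\de\rho_{\vp(\zeta)}$ on $\de\D$ with $\mu>0$.
\item[(L3)] $\vp$ has a holomorphic {\sl left inverse} $\pi\colon W\to\D$, smooth on $\overline W$, with $\pi\circ\vp={\sf id}$ and $d\pi_{\vp(\zeta)}=\widetilde\vp(\zeta)$ for $\zeta\in\overline\D$.
\end{itemize}
We write $\vp_{z,q}$ for the geodesic with $\vp_{z,q}(0)=z$ and $\vp_{z,q}(1)=q\in\de W$. By (L1) it depends smoothly on $(z,q)$.

In the rest of this section $D$ is strongly pseudoconvex with smooth boundary, $N\ge2$, and $p\in\de D$. We use the localization of Bracci, Forn\ae ss and Wold \cite[Proposition 2.5, Theorem 2.6]{BFW}, which rests on the exposing theorem of \cite{DFW}.

\begin{proposition}[\cite{BFW}]\label{loc}
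After a biholomorphism which extends to a diffeomorphism of $\overline D$, there is a smooth bounded strongly convex domain $W\supset D$ coinciding with $D$ near $p$. Moreover, there is a point $z_0\in D$ such that the complex geodesic of $W$ through $z$ and $w$ lies in $D$, for all $z$ near $z_0$ and all $w\in\overline D$ near $p$.
\end{proposition}

(One takes $z_0$ close to $p$, with $z_0-p$ almost complex tangential.) For such $z$ and $w\in D$ we have $k_D(z,w)=k_W(z,w)$. In the next two proofs we use these coordinates and take $o=z_0$.

\begin{lemma}\label{chart}
There are points $z_0,\dots,z_{2N-1}\in D$ such that the functions $q\mapsto b_q(z_j)-b_q(z_0)$, $1\le j\le 2N-1$, are smooth local coordinates on $\de D$ near $p$.
\end{lemma}

\begin{proof}
For $z$ near $z_0$ and $q$ near $p$ the horofunctions of $D$ and $W$ agree, so we may work in $W$. Writing $w=\vp_{z,q'}(r)$ we find
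\[
\lim_{w\to q}\bigl[k_W(z,w)+\tfrac12\log|\rho(w)|\bigr]=\tfrac12\log\bigl(4\,\de\rho_q(\vp_{z,q}'(1))\bigr).
\]
Hence $b_q(z)$ is smooth in $(z,q)$. If $\pi$ is the left inverse of $\vp_{z_0,q}$, then
\[
b_q\ge\tfrac12\log\frac{|1-\pi|^2}{1-|\pi|^2},
\]
with equality at $z_0$. So the differential of $b_q$ at $z_0$ is $-\Re\widetilde\vp_{z_0,q}(0)$.

Let $\vp=\vp_{z_0,p}$, $\psi=\vp_{z_0,q}$ and $v=\vp'(0)-\psi'(0)$. The function $\zeta^{-1}\widetilde\vp\cdot(\vp-\psi)$ is holomorphic in $\D$. By the mean value property, (L2) and \eqref{conv},
\[
\Re\widetilde\vp(0)\cdot v=\frac1{2\pi}\int_{\de\D}\mu\,\Re H_\vp(\psi)\ge c\int_{\de\D}|\vp-\psi|^2\ge c'|v|^2,
\]
with $c'$ independent of $q$. Exchanging the two geodesics gives $\Re\widetilde\psi(0)\cdot v\le0$. Therefore, using (L1),
\[
|\widetilde\vp(0)-\widetilde\psi(0)|\ge c'|v|\ge c''|p-q|.
\]
Thus $q\mapsto (db_q)_{z_0}$ is an immersion at $p$.

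Consequently no nonzero vector of $T_p\de D$ annihilates all the functions $q\mapsto b_q(z)$ with $z$ near $z_0$. We can therefore choose $2N-1$ of them with independent differentials at $p$.
\end{proof}

\begin{lemma}\label{tangent}
Let $p$ be a BRFP of a holomorphic map $f\colon D\to D$, with $\lambda=\al_p(f)\ne1$. Let $q_n\to p$, $q_n\neq p$, be BRFP's of $f$ with bounded dilation coefficients. If $(q_n-p)/|q_n-p|\to v$, then $v\in T_p^\C\de D$.
\end{lemma}

\begin{proof}
{\sl Step 1.} Let $\Ha=\{\Re\zeta>0\}$. By (L2) and (L3) we can parametrize the geodesic $\vp_{z_0,p}$ as a map $\vp\colon\Ha\to D$ with $\vp(0)=p$, and with left inverse $\pi\colon D\to\Ha$, in such a way that
\[
H_p(\vp(\zeta))=\zeta+O(|\zeta|^2),\qquad \pi(w)=H_p(w)+O(|w-p|^2).
\]
Put $g=\pi\circ f\circ\vp$, and use the base point $\pi(z_0)$ in $\Ha$. We have $b_0^\Ha\circ\pi\le b_p$, with equality on $\vp(\Ha)$. By Lemma \ref{julia}, $0$ is a BRFP of $g$ with coefficient at most $\lambda$. Since $u_g\ge u_f\circ\vp$, the coefficient equals $\lambda$. The classical Julia--Wolff--Carath\'eodory theorem gives
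\begin{equation}\label{jwc}
g(\zeta)/\zeta\to\lambda\quad\text{as $\zeta\to0$ non-tangentially.}
\end{equation}

{\sl Step 2.} For $q\in\de D$ near $p$ and small $t>0$, let $x_t$ be the point on the inner normal at $q$ with $H_q(x_t)=t$. Uniformly in $q$, we have $k_D(o,x_s)=-\frac12\log s+O(1)$. Using an inner tangent disc, we also have $k_D(x_t,x_s)\le\frac12\log(t/s)+C$ for $s<t$. On the other hand $H_q$ maps $D$ into $\Ha$, so
\[
k_D(w,x_s)\ge k_\Ha(H_q(w),s)\ge\tfrac12\log(|H_q(w)|/s)+o(1)\qquad(s\to0).
\]
Hence $b_q(x_t)\le\frac12\log t+C$ and $b_q(w)\ge\frac12\log|H_q(w)|-C$. For $q=q_n$, Lemma \ref{julia} and \eqref{conv} now give
\begin{equation}\label{trap}
k_D(y,x_t)\le1\quad\Longrightarrow\quad|H_q(f(y))|+|f(y)-q|^2\le Ct,
\end{equation}
with $C$ independent of $n$ and $t$.

{\sl Step 3.} As $v\in T_p\de D$, we have $\de\rho_p(v)=-i\beta$ with $\beta$ real. Write $q=q_n$ and $h=|q-p|$, so that $H_p(q)=i\beta h+o(h)$. Fix $\ep\in(0,1)$, and put $x=x_{\ep h}$ and $y=\vp((\ep+i\beta)h)$.

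Both points are within $O(h)$ of $p$, and $H_p$ equals $(\ep+i\beta)h+o(h)$ at both. So $\rho=-2\ep h+o(h)$ on the disc $\{x+\zeta(y-x):|\zeta|<2\}$, and $k_D(x,y)\le1$ for large $n$. Apply \eqref{trap} to $w=f(y)$. Since $H_p(w)=H_p(q)+H_q(w)+O(h|w-q|)$, we obtain
\[
|\pi(w)-i\beta h|\le C\ep h+o(h),
\]
with $C$ independent of $\ep$. But $\pi(w)=\lambda(\ep+i\beta)h+o(h)$ by \eqref{jwc}. Thus $|(\lambda-1)\beta|\le C\ep$ for every $\ep$, and $\beta=0$.
\end{proof}

\section{Regular contact points for semigroups}\label{Scontact}

For smooth strongly convex domains, the continuity in the next statement was proved in \cite[Proposition 5.1]{AB} by a different method.

\begin{proposition}\label{contact}
Let $D$ be as in Theorem \ref{main}, let $(\phi_t)$ be a semigroup on $D$, and let $p$ be a regular contact point of $\phi_{t_1}$. Then $p$ is a regular contact point of $\phi_t$ for $0\le t\le t_1$, and $\gamma(t)=\phi_t(p)$ is continuous on $[0,t_1]$. If $N\ge2$ and $D$ is strongly pseudoconvex with smooth boundary, then $\gamma$ has finite length.
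\end{proposition}

\begin{proof}
Let $m=\max_{t\le t_1}k_D(o,\phi_t(o))$. For $t\le t_1$ we have
\begin{equation}\label{unif}
u_{\phi_t}=u_{\phi_{t_1}}-u_{\phi_{t_1-t}}\circ\phi_t\le u_{\phi_{t_1}}+m,
\end{equation}
which proves the first claim.

Take $z_n\to p$ with $u_{\phi_{t_1}}(z_n)$ bounded. By \eqref{gp}, \eqref{unif} and (H1), $(\phi_t(z_n)|\phi_t(z_j))\to\infty$ as $n,j\to\infty$, uniformly in $t$. By (H1) and the compactness of $\overline D$, $|x-y|\to0$ when $(x|y)\to\infty$. So the continuous curves $t\mapsto\phi_t(z_n)$ form a uniform Cauchy sequence, and their limit $\gamma$ is continuous.

Now put $B_s(z)=b_{\gamma(s)}(z)-a_p(\phi_s)$. Lemma \ref{julia}, applied to $\phi_t$ at $\gamma(s)$, gives $B_{s+t}(\phi_t(z))\le B_s(z)$. The orbit of $z$ is a smooth curve in $D$, so $k_D(z,\phi_t(z))\le C_zt$ for $t\le t_1$. Therefore
\[
B_{s+t}(z)\le B_s(z)+C_zt .
\]
Thus $s\mapsto B_s(z)-C_zs$ is non-increasing. It follows that for any $z,z'\in D$ the function
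\[
s\mapsto b_{\gamma(s)}(z)-b_{\gamma(s)}(z')=B_s(z)-B_s(z')
\]
has bounded variation. By Lemma \ref{chart}, so does $\gamma$ near each $s\in[0,t_1]$.
\end{proof}

\section{Common BRFP's and periodic orbits}\label{Scommon}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{julia}, $p$ is a BRFP of $\phi_{nt_0}$ for every $n$. By Proposition \ref{contact}, $\gamma$ is defined and continuous on $[0,\infty)$. By the chain rule, $\gamma(s)$ is a regular contact point of $\phi_t$ and $\phi_t(\gamma(s))=\gamma(s+t)$. In particular $\gamma$ is $t_0$-periodic, and we extend it to $\R$. Computing $a_p(\phi_{s+t_0})$ in two ways, we get
\[
a_p(\phi_s)+a_{\gamma(s)}(\phi_{t_0})=a_p(\phi_{t_0})+a_p(\phi_s).
\]
So each $\gamma(s)$ is a BRFP of $\phi_{t_0}$ with coefficient $\lambda$.

If $\gamma(s)=\gamma(s')$, applying the maps $\phi_t$ shows that $s-s'$ is a period. The periods form a closed subgroup of $\R$ containing $t_0$. If this subgroup is $\R$ we have (a), and otherwise we have (b).

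Assume from now on that (b) holds and that $D$ is smooth and strongly pseudoconvex. The curve is rectifiable by Proposition \ref{contact}. Applying \eqref{two} to $\phi_{nt_0}$ and two distinct points of the curve gives $1\le C\lambda^{n/2}$ for all $n$. Hence $\lambda\ge1$.

(1) Let $\lambda>1$. By Lemma \ref{tangent}, the arc length parametrization $\Gamma$ of the curve satisfies $\de\rho_\Gamma(\Gamma')=0$ almost everywhere. If an arc of length $\ell$ has endpoints $q$ and $q'$, then
\[
|\de\rho_q(q'-q)|=\Bigl|\int(\de\rho_q-\de\rho_\Gamma)(\Gamma')\Bigr|\le C\ell^2.
\]
So $d(q,q')\le C\ell$ by \eqref{box}.

By \eqref{unif}, $a_{\gamma(s)}(\phi_t)$ is bounded above for $s\in\R$ and $t\in[0,t_0]$. Thus \eqref{two} and periodicity give a constant $C$ such that
\begin{equation}\label{homog}
d(\gamma(s'),\gamma(s'+h))\le C\,d(\gamma(s),\gamma(s+h))\qquad\text{for all }s,s',h.
\end{equation}
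Let $0<h\le T/2$, and let $L$ be the length of the curve. The average over $s$ of the length of $\gamma|_{[s,s+h]}$ is $Lh/T$. Hence $d(\gamma(s),\gamma(s+h))\le Ch$ for some $s$, and by \eqref{homog} for all $s$.

For the opposite bound, choose an integer $j$ with $jh\in[T/4,T/2]$. Then, for every $s$,
\[
0<\min_{T/4\le t\le T/2}d(p,\gamma(t))\le d(p,\gamma(jh))\le\frac{CT}{h}\,d(\gamma(s),\gamma(s+h)).
\]
So $\gamma$ is bi-Lipschitz. The remaining assertions follow from \eqref{box}.

(2) Let $\lambda=1$, and let $q\ne p$ be a point of the curve. Both $b_p$ and $b_q$ are non-increasing along the sequence $\phi_{nt_0}(z)$. A subsequence tending to $\de D$ would converge to both $p$ and $q$, by \eqref{top}. So the orbits are relatively compact.

If $D$ is strongly convex, a semigroup with relatively compact orbits has a common fixed point (\cite{A}; see \cite[Theorem 4.1]{AB}), which we take as $o$. Then all the numbers $a_{\gamma(s)}(\phi_t)$ are non-negative. Since $a_p(\phi_{nt_0})=0$, they all vanish by the chain rule. With $\vp=\vp_{o,p}$ and $0<r<1$, Lemma \ref{julia} gives
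\[
-k_D(o,\phi_t(\vp(r)))\le b_{\gamma(t)}(\phi_t(\vp(r)))\le b_p(\vp(r))=-k_\D(0,r).
\]
So $\phi_t\circ\vp$ preserves the distance between $0$ and $r$, and is therefore the complex geodesic $\vp_{o,\gamma(t)}$. Its derivative at $0$ is $\exp(t\,dG_o)\vp'(0)$, and $\gamma$ is smooth by (L1).
\end{proof}

\section{Semigroups with a prescribed periodic orbit}\label{Sreal}

Let $D=\{\rho<0\}$, $\gamma$, $S$ and $\tau$ be as in Theorem \ref{realize}. Put $\delta(z)=\operatorname{dist}(z,S)$, and let $A^\infty$ be the algebra of functions holomorphic in $D$ and smooth on $\overline D$. We call a smooth function {\sl almost holomorphic} if its $\db$ vanishes to infinite order on $S$. We use Kohn's theorem \cite{Ko}: every $\db$-closed $(0,1)$-form smooth on $\overline D$ is $\db v$ for some $v\in C^\infty(\overline D)$.

Choose a smooth field $n$ along $\gamma$ with $\de\rho(n)=-1$. Choose also a smooth frame $e_2,\dots,e_{N-1}$ of the Levi-orthogonal complement of $\gamma'$ in $T^\C\de D$; it exists because complex vector bundles on the circle are trivial. By Borel's lemma, smooth functions of $s\in\R/\Z$ extend to functions of $\sigma=s+iy$ whose $\db$ vanishes to infinite order on $y=0$. With such extensions,
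\[
\Psi(\sigma,w,\zeta)=\gamma(\sigma)+\sum_jw_je_j(\sigma)+\zeta n(\sigma)
\]
defines almost holomorphic coordinates near $S$, in which $\delta\asymp|y|+|w|+|\zeta|$. Since $\gamma'$ and the $e_j$ are complex tangential,
\begin{equation}\label{taylor}
\rho\circ\Psi=-2\Re\zeta+c(s)y^2+L_s(w)+2\Re P_s(w)+O(|\zeta|\delta+\delta^3),
\end{equation}
where $L_s$ is a Hermitian form and $P_s$ is a holomorphic quadratic form. The terms in $yw_j$ and $y\overline w_j$ are absent by Levi-orthogonality. Both $c(s)$ and $L_s$ are positive because the Levi form is.

The following lemma is a version of results of Hakim and Sibony \cite{HS} and Chaumat and Chollet \cite{CC}, and the proof follows their method.

\begin{lemma}\label{peak}
There is $F\in A^\infty$ such that $F=0$ and $dF(n)=1$ on $S$, $F(\tau)>0$, and $\Re F\ge c\delta^2$ on $\overline D$. Moreover, if $u$ is almost holomorphic near $S$, there is $U\in A^\infty$ with $U-u=O(\delta^2)$ near $S$ and $U=O(|z-\tau|^2)$.
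\end{lemma}

\begin{proof}
Put $g_0=\zeta-P_\sigma(w)$. On $\overline D$ near $S$, \eqref{taylor} gives $\Re g_0\ge c(y^2+|w|^2)-C|\zeta|^2$. Also $|\zeta|^2\le2|g_0|^2+C|w|^4$. So for large $M$ the function $g=g_0/(1+Mg_0)$ satisfies
\[
\Re g=\frac{\Re g_0+M|g_0|^2}{|1+Mg_0|^2}\ge c\delta^2
\]
near $S$. Patching $g$ with the constant $1$, we may assume this on all of $\overline D$.

The form $\db(1/g)$ then extends smoothly across $S$, so it equals $\db v$ with $v\in C^\infty(\overline D)$. Adding a constant to $v$, we arrange that $\Re v\le0$ and that $1/g-v$ is real at $\tau$. Then $F=(1/g-v)^{-1}=g/(1-gv)$ has the required properties.

For the second claim, cut off $u$ so that it is supported near $S$, where $F\ne F(\tau)$. Put $E=F^2(F-F(\tau))^2$. The form $\db u/E$ is smooth and closed, so it equals $\db v'$ with $v'\in C^\infty(\overline D)$. Take $U=u-Ev'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
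{\sl Step 1: a field moving along $S$.} Apply Lemma \ref{peak} to the components of $(\de_s\Psi)\circ\Psi^{-1}$. We get a field $V$ with components in $A^\infty$ such that $V\circ\gamma=\gamma'$ and $V=O(|z-\tau|^2)$. The function $\rho\circ\Psi+2\Re\zeta$ vanishes to second order along $S$, so $\de_s(\rho\circ\Psi)=O(\delta^2)$. Hence
\begin{equation}\label{V}
|\Re\de\rho(V)|\le C\delta^2|z-\tau|^2\quad\text{on }\overline D.
\end{equation}

{\sl Step 2: an inward field.} Let $h_0(z)=\de\rho_z(z-\tau)$. By \eqref{conv}, $\Re h_0\ge c|z-\tau|^2$ on $\de D$. By Lemma \ref{peak} there is a field $U=O(|z-\tau|^2)$, with components in $A^\infty$, equal to $-i(\Im h_0)n$ on $S$. For $\theta\in(0,1)$ and $\eta>0$ put
\[
\chi=(1+F/\eta)^{-\theta},\qquad Y=\tau-z+\chi U,\qquad h=-\de\rho(Y)=h_0-\chi\,\de\rho(U).
\]
On $S$ we have $\de\rho(U)=i\Im h_0$, so $h$ is real there. Since $|\Im\chi|\le\pi\theta/2$, we also have
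\[
|\Re(\chi\,\de\rho(U))|\le C(|\chi|\delta+\theta)|z-\tau|^2.
\]
For fixed $\theta$, $|\chi|\delta\to0$ uniformly as $\eta\to0$. Taking first $\theta$ and then $\eta$ small, we obtain
\begin{equation}\label{h}
\Re h\ge c|z-\tau|^2,\qquad|\Im h|\le C\delta|z-\tau|\qquad\text{on }\de D.
\end{equation}

{\sl Step 3: making it vanish on $S$.} Put $\psi=F/(F+\ep)$. Then
\[
|F+\ep|^2\Re(\psi h)=(|F|^2+\ep\Re F)\Re h-\ep\Im F\,\Im h.
\]
We have $|\Im F|\le C|F||z-\tau|$ because $F(\tau)>0$, and $\delta\le C\sqrt{\Re F}$. By \eqref{h}, the last term is bounded in modulus by
\[
C\ep|F|\sqrt{\Re F}\,|z-\tau|^2\le C\sqrt\ep\,(|F|^2+\ep\Re F)|z-\tau|^2.
\]
So we can fix $\ep>0$ such that $\Re(\psi h)\ge c\delta^2|z-\tau|^2$ on $\de D$.

{\sl Step 4: the generator.} By \eqref{V}, for every large $K$ the field $G=V+K\psi Y$ satisfies
\[
\Re\de\rho(G)\le-\delta^2|z-\tau|^2\quad\text{on }\de D.
\]
Hence the flow $(\phi_t)$ of a smooth extension of $G$ maps $\overline D$ into itself for $t\ge0$. Being open, the maps $\phi_t$ send $D$ into $D$, where they are holomorphic. The field points strictly inward on $\de D\setminus(S\cup\{\tau\})$, which gives (3).

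We have $G(\tau)=0$ and $dG_\tau=-K\psi(\tau)\,{\sf id}$, with $\psi(\tau)>0$. So the orbits starting near $\tau$ converge to $\tau$, and (1) follows from Vitali's theorem.

Finally, $G\circ\gamma=\gamma'$, so $\phi_t(\gamma(s))=\gamma(s+t)$. The function $m=2\Re\de\rho(G)$ is $\le0$ on $\de D$ and vanishes on $S$. Hence at points of $S$ its differential is a multiple of $d\rho$. Evaluating on $n$, and using \eqref{V}, we find $dm=(Kh/\ep)\,d\rho$ there. Integrating along $\gamma$ gives $d(\rho\circ\phi_1)_q=\lambda\,d\rho_q$ for $q\in S$, where
\[
\log\lambda=\frac K\ep\int_0^1h(\gamma(s))\,ds .
\]
Since $k_D(o,z)=-\frac12\log|\rho(z)|+O(1)$, the point $q$ is a BRFP of $\phi_1$, and by \eqref{jwc} its coefficient is $\lambda$. As $h>0$ on $S$, every large $\lambda$ is obtained for some $K$.
\end{proof}

\section{A non-differentiable periodic orbit}\label{Srough}

Let $N\ge3$ and $o=0$. We write $z\cdot w=\sum z_jw_j$, $\la z,w\ra=z\cdot\overline w$, $\zeta=1-z\cdot z$, $\Sigma=\de\B^N\cap\R^N$ and $p=e_1$.

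Let $\mathcal C$ be the convex cone of fields $G$, holomorphic near $\overline{\B^N}$ and real on $\R^N$, such that
\[
G(0)=0,\qquad\Re\la G(z),z\ra\le0\ \text{ on }\de\B^N,\qquad-2z\cdot G=c_G\,\zeta
\]
for some holomorphic function $c_G$. By the maximum principle on complex lines, $\Re\la G(z),z\ra\le0$ in the ball. So $G$ generates a semigroup with $|\phi_t(z)|\le|z|$. Moreover $G$ is tangent to $\Sigma$, and $c_G\ge0$ on $\Sigma$.

Let $\gamma_G$ be the trajectory of $G$ through $p$, and put $\Lambda(G)=\int_0^1c_G(\gamma_G(t))\,dt$. Along real trajectories $\frac d{dt}\log(1-|x|^2)=c_G(x)$. Hence $a_p(\phi_t)\le\frac12\Lambda(G)$ for $0\le t\le1$, and by Lemma \ref{julia}
\begin{equation}\label{cost}
b_{\gamma_G(t)}\circ\phi_t\le b_p+\tfrac12\Lambda(G)\qquad(0\le t\le1).
\end{equation}
The next lemma turns the velocity at $p$ by an angle of order $\theta$, while $\Lambda$ increases only by $O(\theta^2)$.

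\begin{lemma}\label{turn}
There is an absolute constant $C_0$ with the following property. Let $G\in\mathcal C$ be such that $\gamma_G$ has least period $1$ and $v=G(p)$ has $|v|\ge1$. Let $\nu\in\R^N$ be a unit vector orthogonal to $p$ and $v$, and let $\theta,\eta\in(0,1]$. Then there is $\widetilde G\in\mathcal C$ such that $\gamma_{\widetilde G}$ has least period $1$ and
\begin{enumerate}
\item $|\widetilde G-G|<\eta$ on $\{|z|\le1-\eta\}$, and $\sup|\gamma_{\widetilde G}-\gamma_G|<\eta$;
\item $\widetilde G(p)=v-\theta'\nu$ with $\theta/2\le\theta'\le\theta$;
\item $\Lambda(\widetilde G)\le\Lambda(G)+C_0\theta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\sl Step 1: the perturbation.} For small $r>0$ put
\[
n=\sqrt{1-\theta^2r^2}\,\nu+\theta rp,\qquad\ell=z\cdot n,\qquad E=r^2+1-z\cdot p,
\]
\[
g_r=-\frac rE\,\ell\,n+\frac{r(E-\zeta/2)}{E^2}\,\ell^2z.
\]
On $\de\B^N$ we have
\[
|E-\zeta/2|=|r^2+\tfrac12(z-p)\cdot(z-p)|\le r^2+\tfrac12|z-p|^2=\Re E,
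\]
so $\Re\la g_r,z\ra\le0$ there. Also $-2z\cdot g_r=r\ell^2E^{-2}(1+2E-\zeta)\zeta$. Thus $g_r\in\mathcal C$. As $r\to0$, $g_r\to0$ locally uniformly on $\overline{\B^N}\setminus\{p\}$.

For $x\in\Sigma$ we have $E=r^2+\frac12|x-p|^2$, $\ell^2\le4E$ and $g_r=-\frac rE\ell(n-\ell x)$. Since $n\cdot v=0$, it follows that on $\Sigma$
\begin{equation}\label{bump}
|g_r|\le\frac{2r}{\sqrt E}\le2,\qquad|g_r\cdot v|\le4r|v|,\qquad c_{g_r}\le\frac{7r\ell^2}{E^2}.
\end{equation}
Finally, $g_r(p)=-\theta\sqrt{1-\theta^2r^2}\,\nu$.

{\sl Step 2: fields for closing the orbit.} Consider fields $X=(1-z\cdot p)\,\Omega(z)z$, where $\Omega$ is an antisymmetric matrix of real polynomials. Then $z\cdot X=0$. For $z=x+iy\in\de\B^N$ we get $\Re\la X,z\ra=2\Im X\cdot y=O(|y|^2)$, while $\Re\zeta=2|y|^2$. So $X-C\zeta z\in\mathcal C$ for large $C$. These fields uniformly approximate every continuous tangent field on $\Sigma$ which vanishes near $p$.

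Let $\Phi_t$ be the flow of $G$ on $\Sigma$, and let $x_\ep$ be the trajectory of $G+\ep X$ through $p$. The derivative of $x_\ep(\frac12)-x_\ep(-\frac12)$ at $\ep=0$ is
\[
\int_0^{1/2}d\Phi_{1/2-t}\,X(\gamma_G(t))\,dt+\int_{-1/2}^0d\Phi_{-1/2-t}\,X(\gamma_G(t))\,dt.
\]
Continuous fields supported near $\gamma_G(\frac14)$ produce every vector of $T_{\gamma_G(1/2)}\Sigma$ in this way. By density, there are $X_1,\dots,X_{N-1}$ of the above form which produce a basis. For $\ep\in\R^{N-1}$ put $X_\ep=\sum\ep_jX_j-C|\ep|\zeta z$, with $C$ so large that $X_\ep\in\mathcal C$. The last term vanishes on $\Sigma$.

{\sl Step 3: closing the orbit.} Let $x=x_{r,\ep}$ be the trajectory of $G+g_r+X_\ep$ through $p$, where $g_0=0$. By \eqref{bump} its speed is uniformly bounded. Again by \eqref{bump}, there is $t_1\in(0,\frac12)$ such that $x'\cdot v\ge|v|^2/2$ for $|t|\le t_1$ and all small $r,\ep$. Hence
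\begin{equation}\label{escape}
|x(t)-p|\ge|t|/2,\qquad E(x(t))\ge r^2+t^2/8\qquad(|t|\le t_1).
\end{equation}
Thus $\int_{-t_1}^{t_1}|g_r(x(t))|\,dt=O(r\log\frac1r)$. For $t_1\le|t|\le\frac12$ and small $\ep$, the curves $x_{0,\ep}$ stay away from $p$. By Gronwall's inequality, $x_{r,\ep}\to x_{0,\ep}$ as $r\to0$, uniformly for $|t|\le\frac12$ and small $\ep$.

Read in a chart of $\Sigma$ at $\gamma_G(\frac12)$, the map $\ep\mapsto x_{0,\ep}(\frac12)-x_{0,\ep}(-\frac12)$ vanishes at $0$ and is a local diffeomorphism there. By Brouwer's theorem there are $\ep(r)\to0$ with $x_{r,\ep(r)}(\frac12)=x_{r,\ep(r)}(-\frac12)$. Put
\[
\widetilde G=G+g_r+X_{\ep(r)}.
\]
For small $r$, (1) and (2) hold. The trajectory has period $1$, and it does not meet $p$ for $t\in[\frac13,\frac12]$, so its least period is $1$.

{\sl Step 4: proof of {\rm(3)}.} Along the trajectory,
\[
\ell'=n\cdot(G+X_\ep)(x)-\frac rE\,\ell(1-\ell^2),\qquad\ell(0)=\theta r.
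\]
The first term vanishes at $p$, so it is $O(|t|)$. By \eqref{escape}, $\int_{-t_1}^{t_1}r/E\,dt\le\sqrt8\,\pi$. Gronwall's inequality gives $|\ell|\le e^{\sqrt8\pi}(\theta r+Ct^2)$ for $|t|\le t_1$, with $C$ independent of $r$. Then \eqref{bump} and \eqref{escape} yield
\[
\int_{-1/2}^{1/2}c_{g_r}(x(t))\,dt\le C_1\int_\R\frac{\theta^2r^3\,dt}{(r^2+t^2/8)^2}+O(r)=C_2\theta^2+O(r),
\]
with absolute constants $C_1,C_2$. The contributions of $G$ and $X_{\ep(r)}$ to $\Lambda(\widetilde G)$ tend to $\Lambda(G)$ and $0$ respectively. So (3) holds with $C_0=C_2+1$ when $r$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
Start from $G_1=2\pi(-z_2,z_1,0,\dots,0)$. Suppose $G_j$ has been constructed, with $v_j=G_j(p)$ in the real plane spanned by $e_2$ and $e_3$. Choose $h_j\in(0,1/j)$ such that
\[
\bigl|h_j^{-1}(\gamma_{G_j}(h_j)-p)-v_j\bigr|<1/j.
\]
Let $G_{j+1}$ be given by Lemma \ref{turn}, with $\theta=1/j$, with $\eta=2^{-j}\min_{i\le j}h_i$, and with $\nu$ the positive unit normal to $v_j$ in that plane.

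The norms $|v_j|$ increase to a finite limit. The vectors $v_j$ always turn in the same direction, by angles comparable to $1/j$. So $(v_j)$ does not converge.

The fields $G_j$ converge locally uniformly to a field with $\Re\la G(z),z\ra\le0$, and their semigroups converge to its semigroup $(\phi_t)$. The curves $\gamma_{G_j}$ converge uniformly to a $1$-periodic curve $\gamma$, and $\sup_j\Lambda(G_j)<\infty$. Passing to the limit in \eqref{cost} and using Lemma \ref{julia}(2), we see that $p$ is a BRFP of $\phi_1$ and that $\phi_t(p)=\gamma(t)$.

Since $|\gamma-\gamma_{G_j}|\le2^{1-j}h_j$, we have $h_j^{-1}(\gamma(h_j)-p)-v_j\to0$. So $\gamma$ has no right derivative at $0$. By Theorem \ref{main}, $p$ must be repelling.
\end{proof}

\section{Irregular fixed points}\label{Sirr}

We construct a semigroup whose orbits take infinite backward time to reach a boundary circle, and which near that circle follow a prescribed time-dependent flow.

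\begin{proof}[Proof of Theorem \ref{irregular}]
{\sl Step 1: a flow on the circle.} Let $m(s)=e^{\sin\pi s}$. Let $M_s$ be the diffeomorphism of $\R/2\pi\Z$ which multiplies $\tan(\vartheta/2)$ by $m(s)$. The curves $s\mapsto M_s(\vartheta_0+2\pi s)$ are the solutions of
\begin{equation}\label{circle}
\vartheta'=\beta_0(s)+\beta_1(s)\cos\vartheta+\beta_2(s)\sin\vartheta,
\end{equation}
where $\beta_0=\pi(m+1/m)$, $\beta_1=\pi(m-1/m)$ and $\beta_2=m'/m$. So the evolution map from time $s$ to time $s+t$ is
\[
E_{s,t}(\vartheta)=M_{s+t}\bigl(M_s^{-1}(\vartheta)+2\pi t\bigr).
\]
It is $2$-periodic in $s$.

{\sl Step 2: the generator.} Let $\delta_1=\frac14$ and $\delta_{n+1}=\delta_n\exp(-1/(n\sqrt{\delta_n}))$. By induction, $n\sqrt{\delta_n}\le\frac12$ and $\delta_{n+1}\le\delta_n/4$. For $\Re\zeta>0$ and $j=0,1,2$ put
\[
P(\zeta)=\zeta+\sum_n\frac{\sqrt{\delta_n}\,\zeta}{\zeta+\delta_n},\qquad B_j(\zeta)=\sum_n\frac{c_{jn}\delta_n}{\zeta+\delta_n}.
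\]
The real numbers $c_{jn}$ will be chosen in Step 3, with partial sums bounded in modulus by $\max|\beta_j|$. We have
\begin{equation}\label{steps}
\Bigl|B_j(\zeta)-\sum_{\delta_n\ge|\zeta|}c_{jn}\Bigr|\le\sum_n|c_{jn}|\min\Bigl(\frac{|\zeta|}{\delta_n},\frac{\delta_n}{|\zeta|}\Bigr),
\end{equation}
so $|B_j|\le C$. With $\xi=\Re\zeta$, we also have
\[
\sqrt\xi\,\Bigl|\Im\frac{\delta_n}{\zeta+\delta_n}\Bigr|=\frac{\delta_n\sqrt\xi\,|\Im\zeta|}{|\zeta+\delta_n|^2}\le\frac{\sqrt{\delta_n}}2\,\frac{\delta_n\xi+|\zeta|^2}{|\zeta+\delta_n|^2}=\frac12\Re\frac{\sqrt{\delta_n}\,\zeta}{\zeta+\delta_n}.
\]
Hence $\sqrt\xi\,|\Im B_j|\le C\Re P$. The constants do not depend on the choice of the $c_{jn}$.

Now let $u=z_1^2+z_2^2$ and $\zeta=1-u$. Let $Jz=(-z_2,z_1,0,\dots,0)$, and let $S$ be the real unit circle in the plane of $e_1,e_2$. Write $(z_1,z_2)=x+iy$. On $\overline{\B^N}$ we have $\xi\ge2|y|^2$, and $\xi>0$ off $S$. Define
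\[
G=-KP(\zeta)z+B\,Jz,\qquad B=B_0(\zeta)+B_1(\zeta)z_1+B_2(\zeta)z_2.
\]
This field is holomorphic near $\overline{\B^N}\setminus S$. The number $\la Jz,z\ra$ is purely imaginary, of modulus at most $2|y|\le\sqrt{2\xi}$. So
\[
|\Re(B\la Jz,z\ra)|\le C\Bigl(\sqrt\xi\,\sum_j|\Im B_j|+\xi\Bigr)\le C\Re P.
\]
We can therefore fix $K$, independently of the $c_{jn}$, so that $G$ points strictly inward on $\de\B^N\setminus S$.

Along trajectories $u'=-2KPu$, so $|u|$ decreases and they do not approach $S$. Thus $G$ generates a semigroup $(\phi_t)$. For $t>0$, the map $\phi_t$ extends continuously to $\overline{\B^N}\setminus S$ and sends this set into $\B^N$. In particular its boundary fixed points lie on $S$.

{\sl Step 3: the choice of the $c_{jn}$.} The real disc bounded by $S$ is invariant. On it, the function
\[
s(\zeta)=\int_{1/2}^\zeta\frac{d\omega}{2K(1-\omega)P(\omega)},\qquad0<\zeta<1,
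\]
increases with unit speed along trajectories. Put $s_n=s(\delta_n)$. For $\omega\in[\delta_{n+1},\delta_n]$ we have $P(\omega)\ge\omega/(2\sqrt{\delta_n})$. For $\omega\in[\sqrt{\delta_n\delta_{n+1}},\delta_n]$ we have
\[
\frac{P(\omega)}\omega\le1+\sum_{i\le n}\frac1{\sqrt{\delta_i}}+\sum_{i>n}\frac{\sqrt{\delta_i}}\omega\le\frac C{\sqrt{\delta_n}}.
\]
Therefore
\[
s_n-s_{n+1}\asymp\sqrt{\delta_n}\,\log(\delta_n/\delta_{n+1})=1/n.
\]
In particular $s(\zeta)\to-\infty$ as $\zeta\to0$.

Choose the $c_{jn}$ so that $\sum_{i\le n}c_{ji}=\beta_j(s_n)$. Then $c_{jn}\to0$, and \eqref{steps} gives
\begin{equation}\label{shadow}
B_j(\zeta)-\beta_j(s(\zeta))\to0\qquad\text{as }\zeta\to0^+.
\end{equation}

{\sl Step 4: boundary values.} Write the points of the real disc as $\sqrt{1-\zeta}\,(\cos\vartheta,\sin\vartheta)$. Along a trajectory,
\[
\vartheta'=B_0(\zeta)+\sqrt{1-\zeta}\,\bigl(B_1(\zeta)\cos\vartheta+B_2(\zeta)\sin\vartheta\bigr).
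\]
Fix $t$, and let the initial point tend to $S$ along the radius of angle $\vartheta$. Then $s=s(\zeta)$ decreases continuously to $-\infty$, and $\zeta$ tends to $0$ uniformly during the time interval $[0,t]$. By \eqref{circle}, \eqref{shadow} and Gronwall's inequality, the angle at time $t$ is $E_{s,t}(\vartheta)+o(1)$. So the radial cluster set of $\phi_t$ at the point of angle $\vartheta$ is the subset $\{E_{s,t}(\vartheta):s\in\R\}$ of $S$.

The map $E_{s,1}$ multiplies $\tan(\vartheta/2)$ by $e^{-2\sin\pi s}$. Hence $\phi_1$ has a radial limit only at the points $\vartheta=0,\pi$ of $S$, and it fixes these. For $\vartheta\in\{0,\pi\}$ we have $E_{s,t}(\vartheta)=M_{s+t}(\vartheta+2\pi t)$. This is independent of $s$ exactly when $2t\in\Z$, and it equals $\vartheta+\pi$ when $t=\frac12$.

Finally, a radial limit lying in $\de\B^N$ is a $K$-limit. Indeed, a sequence as in the definition of $K$-limit stays at bounded Kobayashi distance from the radius, and (H1) applies to the images.
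\end{proof}

\end{document}
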